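\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,algorithm,algpseudocode}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}

\title{Optimal Inference for Longitudinal Mediation Analysis without Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inference for longitudinal mediation rests on positivity conditions that become less plausible with every visit. We determine how precisely natural direct and indirect effects can be estimated when no such condition is imposed. The treatment mechanism is arbitrary. The other conditional distributions have bounded sectional variation, as in the highly adaptive lasso model, or are H\"older smooth of order above half the dimension. The counterfactual means are nonlinear in these distributions. Nevertheless, at every nondegenerate law and every sample size, the shortest honest confidence interval has length of the order of the sum of two linear moduli of continuity, one for the last outcome and one for the last mediator. A sequence of convex balancing programs attains this length with finite-sample coverage, simultaneously over the counterfactual distribution. Root-$n$ inference is possible exactly when two density ratios are square integrable, and the same estimator is then efficient. We also obtain optimal intervals for weak or absent mediation and for rare outcomes. The longitudinal g-formula is a special case.
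\end{abstract}

\section{Introduction}

Studies with repeated visits are often analyzed to learn how a treatment works. In a diabetes registry, for instance, one may ask how much of the benefit of five years on a drug passes through kidney function. Parameters defined by random interventions answer such questions under time-varying confounding \citep{vt2017,zheng2017}, and efficient estimators are available \citep{diaz2023,wang2023,ou2026}. Their theory rests on positivity. Every history must leave both treatment regimes possible, and mediators and confounders must have overlapping distributions under the two regimes. The relevant weights are products over visits, so this assumption deteriorates with follow-up. It may also fail outright, as when patients whose kidney function collapses are always taken off the drug.

\citet{wang2023} developed likelihood based targeted maximum likelihood estimators (TMLEs) for these parameters, with an approximation of the efficient influence curve (EIC) by the highly adaptive lasso (HAL). Their simulations show what is at stake. Under the strongest positivity violation, nominal 95\% intervals covered one counterfactual mean in 38\% of replications with the exact EIC and in 77\% with its HAL approximation. They left the treatment of such violations, alone or combined with rare events, to future work. Other responses are to diagnose the violation \citep{chatton2026}, to truncate weights \citep{xu2026}, or to change the estimand \citep{kennedy2019,he2026}. This leaves open what the data can say about the original effect, and which procedure extracts it.

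For a single treatment time the answer is largely known. The difficulty of a linear functional over a convex class is measured by a modulus of continuity \citep{dl1991,donoho1994,low1997}. On this basis \citet{ak2021} construct optimal intervals for treatment effects conditional on the design, without overlap; see also \citet{kallus2020}. \citet{mou2023} give a local minimax bound for random designs and attain it in reproducing kernel Hilbert spaces, and \citet{koo2026} treat modified treatment policies under a Lipschitz condition. With several visits the functional is no longer linear. The distribution over which each regression must be averaged is itself counterfactual, and its estimation suffers from the earlier positivity violations.

In this manuscript, we settle the longitudinal problem up to constants in the HAL model and in other Donsker algebras. We associate with each law two moduli, $\omega_Y$ and $\omega_Z$. Each describes an ordinary regression functional with known covariate distributions. The results are as follows.
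\begin{enumerate}
\item One procedure gives finite-sample confidence bands for the counterfactual distribution, of expected width $O(\omega_Y+\omega_Z)$ at every law in the model (Theorem~\ref{thm:upper}). It uses no propensity scores, densities or sample splitting.
\item At every nondegenerate law, no honest procedure is shorter by more than a constant factor, even if it is tailored to that law and knows the treatment mechanism. The same holds for the direct, indirect and total effects (Theorem~\ref{thm:lower}).
\item The width is of order $n^{-1/2}$ if and only if two density ratios are square integrable. The estimator is then efficient (Theorem~\ref{thm:eff}).
\end{enumerate}
Thus the unknown dynamics of the confounders affect only the constant. The theorems cover regular, irregular and partially identified effects alike, and the procedure need not know which case holds.

Our estimator is a penalized form of sequential balancing, which is not new. \citet{viviano2021} introduced such a recursion for high-dimensional linear models under overlap; related proposals are due to \citet{ks2021} and \citet{cnss2022}. The closest algorithm is Q-MMR \citep{li2026}, which uses general function classes and has a computable error bound of the kind in Theorem~\ref{thm:upper}(iii). Its random-design analysis uses a coverage condition under which moments can be matched exactly. \citet{duan2020} obtain minimax bounds for linear classes with a finite restricted $\chi^2$ divergence. To our knowledge, no earlier result gives the optimal precision of a nonparametric multi-stage problem without a coverage condition. The main step here is to show that the error inherited from earlier visits and the noise added by reweighting are both controlled by the population moduli, with no logarithmic loss. Our efficiency proof builds on the single-stage argument of \citet{hw2021}.

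Section~\ref{sec:model} sets up the model, and Section~\ref{sec:target} defines the targets and the moduli. Section~\ref{sec:est} gives the estimator and its confidence bands. Section~\ref{sec:opt} establishes optimality and computes rates in two examples. Section~\ref{sec:ext} treats weak mediators and rare outcomes. All proofs are in the appendices.

\section{Data and Model}\label{sec:model}

We observe $n$ independent copies of
\[
O=(L_0,A_1,R_1,Z_1,L_1,\dots,A_K,R_K,Z_K,L_K),
\]
with treatments $A_t$, mediators $Z_t$, and covariates and outcomes $R_t,L_t$. Treatments take finitely many values, one of which may code censoring. We list the other nodes in time order as $X_0,\dots,X_J$, where $J=3K$, so that $X_{J-1}=Z_K$ and $X_J=L_K$. Let $t(j)$ be the visit of $X_j$. The history $H_j=(X_0,\dots,X_{j-1})$ has range $\cH_j$, and $\cH_0$ is a single point. Each coordinate ranges over $[0,1]$ or over a finite subset of $[0,1]$ containing $0$. We write $\xi f=\int f\,d\xi$, and $P_n$ for the empirical distribution.

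\subsection{Structural Kernels and Random Interventions}

A parameter $\theta$ consists of a treatment mechanism, which may depend on the whole past, and of Markov kernels $k_j(dx\mid h,\bar a_{t(j)})$ for the nodes $X_j$. Together they generate the law $P_\theta$ of $O$. The kernels are those of a structural causal model with independent errors, and are defined at every history. Without positivity, $P_\theta$ need not determine them.

Fix two regimes $\bar a$ and $\bar a'$. The intervention $aa'$ assigns $\bar a'$ to the mediator nodes and $\bar a$ to all other nodes. The interventions $aa$ and $a'a'$ assign the same regime to every node. Superscripts name the intervention and are omitted when it is fixed. Let $\kappa_j(dx\mid h)$ be $k_j$ evaluated at the regime assigned to $X_j$. Let $I_j$ indicate that the observed treatments agree with this regime through visit $t(j)$, with $I_0=1$. Then
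\begin{equation}\label{eq:key}
\text{on $\{I_j=1\}$, the law of $X_j$ given all earlier variables is $\kappa_j(\cdot\mid H_j)$.}
\end{equation}
For a function $f$ on $\cH_{j+1}$, put $\kappa_jf(h)=\int f(h,x)\,\kappa_j(dx\mid h)$.

\subsection{Smoothness Model}

For $j=0,\dots,J+1$, let $B_j$ be a Banach space of bounded Borel functions on $\cH_j$, with norm $\norm{\cdot}$ and unit ball $F_j$. We assume the following.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} We have $\sup|f|\le\norm f$, and $B_j$ is dense in $L^2(Q)$ for every finite measure $Q$. The ball $F_j$ has a countable subset whose pointwise sequential limits include all of $F_j$, and
\[
\int_0^1\sup_Q\sqrt{\log N(\epsilon,F_j,L^2(Q))}\,d\epsilon<\infty,
\]
where $N$ is the covering number and the supremum is over finitely supported probability measures.
\item\label{A2} The ball $F_j$ contains $1$ and the coordinate functions, and $F_j\subset F_{j+1}$. Fixing the value of $X_j$ maps $F_{j+1}$ into $F_j$.
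\item\label{A3} We have $\norm{fg}\le C_0\norm f\norm g$. If $\norm v\le b$ and $v\ge c>0$, then $\norm{1/v}$ is bounded in terms of $b$ and $c$.
\end{enumerate}
For $M\ge1$, the model $\Theta(M)$ consists of all $\theta$ such that, under both regimes,
\begin{equation}\label{eq:model}
\norm{\kappa_jf}\le M\norm f\qquad\text{for all }f\in B_{j+1},\ j=0,\dots,J.
\end{equation}
This is a form of Bellman completeness \citep{ms2008}. It places no restriction on the treatment mechanism and does not relate the two regimes to each other.

The \emph{HAL space} consists of the functions $f(h)=m([0,h])$ with $m$ a finite signed measure on $\cH_j$, normed by the total variation of $m$. These are the c\`adl\`ag functions with the sectional variation norm \citep{ad2015,bv2016}. The \emph{H\"older space} of order $s$ is normed by the largest of the suprema of the derivatives of order below $s$ and the H\"older constants of the highest of these derivatives. Derivatives are taken in the continuous coordinates, for each value of the discrete ones.

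\begin{lemma}[Examples]\label{lem:spaces}
The HAL spaces satisfy \ref{A1}--\ref{A3} in every dimension. For them, \eqref{eq:model} holds if and only if every conditional survival function $h\mapsto\kappa_j(X_j\ge x\mid h)$ has norm at most $M$. The H\"older spaces satisfy \ref{A1}--\ref{A3} if $s$ exceeds half the number of continuous coordinates. For them, \eqref{eq:model} holds for some $M$ if the conditional densities have uniformly bounded norm as functions of $h$.
\end{lemma}

Appendix~\ref{app:spaces} contains the proof. By \ref{A1} and the chaining inequality \citep[Corollary 2.2.5]{vw1996}, there is a constant $\tau$ such that, for independent random signs $\varepsilon_i$, all points $h_i$ and all real $c_i$,
\begin{equation}\label{eq:type2}
\E\sup_{f\in F_j}\Big|\sum_i\varepsilon_ic_if(h_i)\Big|^2\le\tau^2\sum_ic_i^2 .
\end{equation}
To see this, apply the entropy bound to $Q\propto\sum_ic_i^2\delta_{h_i}$. For a finite signed measure $\xi$ on $\cH_j$, we write $\norm\xi_*=\sup_{f\in F_j}|\xi f|$. In the HAL case this is the Kolmogorov norm $\sup_u|\xi\{h\ge u\}|$.

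\section{Target Parameters}\label{sec:target}

\subsection{Natural Direct and Indirect Effects}

Let $\mu_0$ be the unit mass and define $\mu_{j+1}f=\mu_j(\kappa_jf)$. Then $\mu_j$ is the counterfactual law of $H_j$, and $\mu=\mu_{J+1}$ is that of the whole trajectory. For an outcome $\psi\in F_{J+1}$, set $\Psi=\mu\psi$. Under positivity this is the g-computation formula of \citet{zheng2017} and \citet{wang2023}. The natural direct, natural indirect and total effects are
\[
\mathrm{NDE}=\Psi^{aa'}-\Psi^{a'a'},\qquad \mathrm{NIE}=\Psi^{aa}-\Psi^{aa'},\qquad \mathrm{TE}=\Psi^{aa}-\Psi^{a'a'}.
\]
The sequential regressions are $Q_{J+1}=\psi$ and $Q_j=\kappa_jQ_{j+1}$, so that $Q_0=\Psi$.

\subsection{Moduli of Continuity}

The data inform us about $\kappa_j$ at histories distributed according to the subprobability measure
\[
\nu_j(\cdot)=P_\theta(H_j\in\cdot\,,\ I_j=1),
\]
whereas the target needs $\kappa_j$ at histories drawn from $\mu_j$. Positivity compares these measures pointwise. We compare them through
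\begin{equation}\label{eq:modulus}
\omega_j=\omega_j(n)=\sup\big\{|\mu_jf|:\ f\in F_j,\ \nu_jf^2\le1/n\big\}.
\end{equation}
This is the largest counterfactual mean of a smooth function that $n$ noisy observations cannot distinguish from zero. We put
\[
\omega_Y=\omega_J,\qquad\omega_Z=\omega_{J-1},\qquad\Omega=\omega_Y+\omega_Z .
\]
The first lemma is the usual duality between moduli and linear estimators \citep{donoho1994}. The second explains why only two moduli matter. Both are proved in Appendix~\ref{app:upper}.

\begin{lemma}[Duality]\label{lem:dual}
For a finite signed measure $\xi$, a finite measure $\nu$ on $\cH_j$ and $\eta>0$,
\[
\sup\big\{|\xi f|:f\in F_j,\ \nu f^2\le\eta^2\big\}=\min_{\gamma\in L^2(\nu)}\big\{\eta\norm\gamma_{L^2(\nu)}+\norm{\xi-\gamma\nu}_*\big\}.
\]
\end{lemma}

\begin{lemma}[Comparison]\label{lem:comp}
Let $\theta\in\Theta(M)$. Then $\omega_j\le\omega_Z$ if $X_j$ is a mediator, and $\omega_j\le\omega_Y$ otherwise. For the interventions $aa$ and $a'a'$, also $\omega_Z\le\omega_Y\le M\omega_Z$.
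\end{lemma}

\section{Sequential Balancing}\label{sec:est}

\subsection{The Estimator}

Let $H_{ji}$ and $I_{ji}$ be the values for subject $i$, and let $|\cdot|$ be the Euclidean norm. Define
\[
\mathcal W_j=\{w\in\mathbb R^n:w_i=0\text{ if }I_{ji}=0\},\qquad S_j(w)=\sum_iw_i\delta_{H_{ji}} .
\]
At each node, Algorithm~\ref{alg} transfers the current estimate of $\mu_j$ onto the subjects who are informative about $\kappa_j$. It then follows those subjects for one step. Under $aa'$ the weight therefore passes back and forth between the two treatment groups. The constant $\lambda\ge1$ is fixed, and $\lambda=1$ is allowed.

\begin{algorithm}[ht]
\caption{Sequential balancing}\label{alg}
\begin{algorithmic}[1]
\State Set $\hat\mu_0=\mu_0$.
\For{$j=0,\dots,J$}
\State Let $w_j$ minimize $\lambda^2|w|^2+\norm{S_j(w)-\hat\mu_j}_*^2$ over $w\in\mathcal W_j$.
\State Record $b_j=\norm{S_j(w_j)-\hat\mu_j}_*$ and set $\hat\mu_{j+1}=\sum_iw_{ji}\delta_{H_{j+1,i}}$.
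\EndFor
\State Return $\hat\mu=\hat\mu_{J+1}$ and $\hat\Psi=\hat\mu\psi$.
\end{algorithmic}
\end{algorithm}

Each program is strictly convex, so its solution is unique and measurable. In the HAL case with $d$ coordinates, $b_j$ is a maximum over at most $(n+1)^d$ orthants, and each step is a quadratic program. The weights depend on neither $M$ nor $\psi$.

\subsection{Honest Simultaneous Inference}

Throughout, $C$ and $c$ denote positive constants that depend only on the spaces, on $K,M,\lambda,\alpha$, and on the numbers $M_0,\sigma$ introduced later. They do not depend on $n$ or $\theta$.

\begin{theorem}[Coverage and width]\label{thm:upper}
Let $\theta\in\Theta(M)$, $n\ge1$ and $0<\alpha<1$. Define
\[
\hat r=\sum_{j=0}^JM^{J-j}\big\{Mb_j+(2\tau+z)|w_j|\big\},\qquad z=\sqrt{2\log\{(J+1)/\alpha\}}.
\]
\begin{enumerate}[label=(\roman*)]
\item With probability at least $1-\alpha$, we have $|\hat\mu\psi-\mu\psi|\le\hat r$ for all $\psi\in F_{J+1}$.
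\item With $G=2M+2\tau/\lambda$,
\[
\big(\E\norm{\hat\mu-\mu}_*^2\big)^{1/2}\le(\lambda+2\tau)\sum_{j=0}^JG^{J+1-j}\omega_j\le C\,\Omega,\qquad \E\,\hat r\le C\,\Omega .
\]
\item For a single $\psi\in F_{J+1}$, the interval
\[
\hat\Psi\pm\sum_{j=0}^J\Big\{M^{J+1-j}b_j+\sqrt{2\log\{2(J+1)/\alpha\}}\,|w_j|\Big\}
\]
has coverage at least $1-\alpha$ and expected length at most $C\,\Omega$.
\end{enumerate}
\end{theorem}

Appendix~\ref{app:upper} contains the proof. Intervals for NDE, NIE and TE follow by subtracting two intervals of level $1-\alpha/2$.

In the HAL case, (i) is a band for the joint survival function of the counterfactual trajectory. It thus covers survival and cumulative incidence curves at all visits. For such data, the nodes after an absorbing event are set to $0$, and treatment is recorded as continuing the regime followed until then. The measure $\hat\mu$ may be signed. Replacing it by a nearest probability measure in $\norm\cdot_*$ at most doubles its error, up to any slack in the minimization. The resulting estimates respect all constraints among the outcomes, such as monotonicity in time.

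\section{Optimality}\label{sec:opt}

\subsection{Lower Bounds}

Fix $\alpha<1/2$. A confidence set is \emph{honest} if it has coverage at least $1-\alpha$ at every point of $\Theta(M)$. For a real parameter $T$, let
\[
\cL_n(T,\theta)=\inf\{\E_\theta(\text{length of }\mathcal C):\ \mathcal C\text{ is an honest interval for }T\}.
\]
The infimum is taken separately at each $\theta$, so the competing interval may be designed for the true law. We use two nondegeneracy conditions, with a constant $\sigma>0$.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} The outcome is noisy: $\kappa_J\psi^2-(\kappa_J\psi)^2\ge\sigma^2$ on $\cH_J$.
\item\label{B2} The last mediator matters: $\kappa_{J-1}Q_J^2-(\kappa_{J-1}Q_J)^2\ge\sigma^2$ on $\cH_{J-1}$.
\end{enumerate}
Neither involves the treatment mechanism or the overlap between the regimes.

\begin{theorem}[Optimality at each law]\label{thm:lower}
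Let $\theta\in\Theta(M_0)$ with $1\le M_0<M$, and let $n\ge1$.
\begin{enumerate}[label=(\roman*)]
\item Condition \ref{B1} implies $\cL_n(\Psi,\theta)\ge c\,\omega_Y$, and \ref{B2} implies $\cL_n(\Psi,\theta)\ge c\,\omega_Z$. Hence $\cL_n(\Psi,\theta)\asymp\Omega$ under both conditions. For $aa$ and $a'a'$, condition \ref{B1} alone suffices.
\item Let $\bar a\ne\bar a'$. Suppose that \ref{B1} holds for $aa$ and $a'a'$, and \ref{B2} for $aa$ and $aa'$. Then
\begin{gather*}
\cL_n(\mathrm{NDE},\theta)\asymp\Omega^{aa'}+\Omega^{a'a'},\qquad
\cL_n(\mathrm{NIE},\theta)\asymp\Omega^{aa}+\Omega^{aa'},\\
\cL_n(\mathrm{TE},\theta)\asymp\Omega^{aa}+\Omega^{a'a'}.
\end{gather*}
\item Suppose that for $j=J-1$ and $j=J$ some $\varphi_j\in F_{j+1}$ satisfies $\kappa_j\varphi_j^2-(\kappa_j\varphi_j)^2\ge\sigma^2$. Then every honest confidence set for $\mu$ has expected $\norm\cdot_*$-diameter at least $c\,\Omega$ at $\theta$.
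\end{enumerate}
All these orders are attained by Theorem~\ref{thm:upper}. The lower bounds remain true if the treatment mechanism is known.
\end{theorem}

Appendix~\ref{app:lower} contains the proof. The bound applies even when the true kernels are constant or parametric. No data-adaptive truncation or model selection can therefore improve the order of the length while remaining honest over the model.

The entropy condition in \ref{A1} cannot be dropped. Take $K=1$, no mediator, a baseline covariate of dimension $d$, and H\"older order $s<d/2$. Under strict positivity $\Omega=O(n^{-1/2})$, but no estimator attains this rate uniformly over rough propensity scores \citep{robins2009}.

\subsection{Asymptotic Efficiency}

We now fix $\theta$ and let $n\to\infty$. Consider the condition
\begin{enumerate}[label=(B\arabic*),start=3]
\item\label{B3} For $j=J-1$ and $j=J$, we have $\mu_j=\gamma_j\nu_j$ for some $\gamma_j\in L^2(\nu_j)$.
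\end{enumerate}

\begin{theorem}[Root-$n$ dichotomy]\label{thm:eff}
Let $\theta\in\Theta(M)$. If \ref{B3} fails, then $\sqrt n\,\Omega\to\infty$. If \ref{B3} holds, then $\Omega=O(n^{-1/2})$, such densities $\gamma_j$ exist for all $j\le J$, and
\[
\sup_{\psi\in F_{J+1}}\big|\hat\mu\psi-\mu\psi-P_nD_\psi\big|=o_P(n^{-1/2}),\qquad
D_\psi=\sum_{j=0}^JI_j\gamma_j(H_j)\{Q_{j+1}(H_{j+1})-Q_j(H_j)\}.
\]
The class $\{D_\psi:\psi\in F_{J+1}\}$ is Donsker. If moreover $\theta\in\Theta(M_0)$ with $M_0<M$, then $D_\psi$ is the EIC and $\hat\Psi$ is efficient.
\end{theorem}

Appendix~\ref{app:eff} contains the proof. Under positivity, $\gamma_j$ is a product of inverse propensity scores and density ratios, and $D_\psi$ is the EIC of \citet{zheng2017}. Under \ref{B1} and \ref{B2}, its variance is finite exactly when \ref{B3} holds. In the HAL model, finiteness of the efficiency bound thus replaces the strong positivity, the nuisance rates and the variation bounds on the EIC assumed by \citet{wang2023}.

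\subsection{Examples of Rates}

In the next result, $\asymp$ hides constants that depend on the stated bounds but not on $n$.

\begin{proposition}[Rates]\label{prop:rates}
Consider the intervention $aa'$, and let all coordinates of $H_J$ range over $[0,1]$. Unless stated otherwise, let the kernels of $X_0,\dots,X_{J-1}$ have densities bounded above and away from zero. Let $s$ be the H\"older order, and put $s=0$ for the HAL spaces.
\begin{enumerate}[label=(\roman*)]
\item Let $V$ be a coordinate of $L_0$. Suppose that the product of the treatment probabilities is of order $V^\beta$ along $\bar a$ and of order $V^{\beta'}$ along $\bar a'$. With $\beta^*=\max(\beta,\beta')$,
\[
\Omega\asymp
\begin{cases}
n^{-1/2},&\beta^*<1,\\
(\log n/n)^{1/2},&\beta^*=1,\\
n^{-(s+1)/(2s+1+\beta^*)},&\beta^*>1.
\end{cases}
\]
\item Suppose that the treatment probabilities are bounded away from zero, but that each $Z_t$ is scalar and identically $0$ under $\bar a'$. Then $\Omega\asymp\omega_Y\asymp n^{-s/(2s+K)}$.
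\end{enumerate}
\end{proposition}

Appendix~\ref{app:rates} contains the proof. In (i), a mild violation of order $V^b$ at each visit accumulates to $\beta=Kb$. Case (ii) resembles an antibody level in the placebo arm of a vaccine trial, where the two mediator laws are mutually singular. Under \ref{B1}, the optimal intervals then shrink polynomially in the H\"older model and do not shrink in the HAL model.

\section{Weak Mediators and Rare Outcomes}\label{sec:ext}

The intervals of Section~\ref{sec:est} remain valid when \ref{B1} or \ref{B2} fails, but they may be too long. We treat two such cases for the intervention $aa'$, with proofs in Appendix~\ref{app:ext}.

The first case includes the null hypothesis that the mediators do not affect the outcome. We measure their effect by
\[
\Delta=\sum_{j:\,X_j\text{ is a mediator}}\norm{Q_{j+1}-Q_j}.
\]

\begin{theorem}[Weak mediators]\label{thm:weak}
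Let the mediators be binary. There is one honest interval for $\Psi$ whose expected length is at most $C(\omega_Y+\Delta\,\omega_Z)$ at every $\theta\in\Theta(M)$ at which the mediator probabilities under $\bar a'$ lie in $[\sigma,1-\sigma]$. Conversely, let $\theta\in\Theta(M_0)$ with $M_0<M$ satisfy \ref{B1}, and \ref{B2} with $\sigma\Delta$ in place of $\sigma$. Then $\cL_n(\Psi,\theta)\ge c(\omega_Y+\Delta\,\omega_Z)$.
\end{theorem}

At $\Delta=0$ the modified \ref{B2} is void, and poor overlap in the control group costs nothing. This interval involves an optimization over mediator kernels that is not convex.

For the second case, let $\psi=L_K$ be binary with regression $m=\kappa_J\psi$. For a known scale $p\in(0,1]$, let $\Theta_p(M)=\{\theta\in\Theta(M):\norm m\le Mp\}$.

\begin{theorem}[Rare outcomes]\label{thm:rare}
There is an interval for $\Psi$ with coverage at least $1-\alpha$ on $\Theta_p(M)$ and expected length at most $Cp\{\omega_Y(np)+\omega_Z(n)\}$ at each of its points. Conversely, let $\theta\in\Theta_p(M_0)$ with $M_0<M$ satisfy $\sigma p\le m\le1/2$, and \ref{B2} with $\sigma p$ in place of $\sigma$. Then every interval with that coverage has expected length at least $cp\{\omega_Y(np)+\omega_Z(n)\}$ at $\theta$. The constants do not depend on $p$.
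\end{theorem}

\section{Discussion}

In the models studied here, positivity enters longitudinal mediation analysis only through two moduli of continuity. The analyst need not estimate them, because the radius $\hat r$ tracks their sum. Instead the analyst must specify the bound $M$, which limits extrapolation. Since the weights do not depend on $M$, intervals can be reported over a range of its values.

The results have limits. The constants are not sharp and grow exponentially in $K$, so the theory concerns a fixed number of visits. We have not studied numerical performance. Outside Section~\ref{sec:ext}, the lower bounds require nondegenerate noise at every history. They do not cover absorbing states, although Theorem~\ref{thm:upper} does. The optimal length at fully degenerate laws remains open, and higher-order terms may matter there.

\appendix

\section{Function Spaces}\label{app:spaces}

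\begin{proof}[Proof of Lemma~\ref{lem:spaces}]
Consider the HAL space in dimension $d$. Round the support of $m$ down to dyadic grids and approximate the masses by rationals. This gives the countable subset in \ref{A1}. It also shows that $F_j$ lies in the pointwise closure of the symmetric convex hull of the orthant indicators. These form a VC class, so the entropy integral is finite \citep[Theorem 2.6.9]{vw1996}. Their span is dense in every $L^2(Q)$. Condition \ref{A2} follows from the definition. Since $\ind\{h\ge u\}\ind\{h\ge u'\}=\ind\{h\ge u\vee u'\}$, we have $C_0=1$.

For inverses, rescale so that $c\le v\le1$, and let $g=1-v$ have representing measure $m$. Then $g^k$ is represented by the image of $m^{\otimes k}$ under the coordinatewise maximum of $k$ points. Partition the product space by recording, for each coordinate, the first point that attains the maximum. There are at most $k^d$ pieces, and in each the maximum depends on at most $d$ points. Given these, every other point ranges independently over a box anchored at $0$, possibly with some upper faces open. The $m$-measure of such a box is zero or a limit of values of $g$, so it lies in $[0,1-c]$. Hence
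\[
\norm{g^k}\le k^d\max(1,\norm g)^d(1-c)^{k-d}\qquad(k\ge d).
\]
Summing $1/v=\sum_{k\ge0}g^k$ gives \ref{A3}.

The operator $\kappa_j$ maps $\ind\{h\ge u\}\ind\{X_j\ge x\}$ to $\ind\{h\ge u\}\kappa_j(X_j\ge x\mid h)$. If the survival functions have norm at most $M$, so do these products. Their representing measures are determined by their values, and hence are measurable in $(u,x)$. Integrating against the representing measure of $f$ gives \eqref{eq:model}. For the converse, take $f=\ind\{X_j\ge x\}$.

A H\"older ball with $d$ continuous coordinates has uniform-norm entropy $O(\epsilon^{-d/s})$ \citep[Theorem 2.7.1]{vw1996}, and the space contains the polynomials. This gives \ref{A1}. Condition \ref{A2} is immediate, and \ref{A3} follows from the product and quotient rules. If $\kappa_j$ has density $p(x\mid h)$ with respect to a fixed finite measure, integrate $\norm{f(\cdot,x)p(x\mid\cdot)}\le C_0\norm f\norm{p(x\mid\cdot)}$ over $x$ to obtain \eqref{eq:model}.
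\end{proof}

\section{Coverage and Width}\label{app:upper}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
The left side is at most the right side by Cauchy--Schwarz. For the converse, embed $B_j$ diagonally in $B_j\times L^2(\nu)$, with norm $\max(\norm f,\norm g_{L^2(\nu)}/\eta)$. The left side is the norm of $\xi$ on the diagonal. By Hahn--Banach, $\xi$ extends with the same norm to a functional $(f,g)\mapsto\ell(f)+\nu(\gamma g)$. That norm equals $\norm\ell+\eta\norm\gamma_{L^2(\nu)}$, and restriction to the diagonal shows that $\ell=\xi-\gamma\nu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
Let $j\le k$, where $j=0$ or both nodes are assigned the same regime. Then $I_k\le I_j$. Each $f\in F_j$ lies in $F_k$ and satisfies $\mu_kf=\mu_jf$ and $\nu_kf^2\le\nu_jf^2$. Hence $\omega_j\le\omega_k$. This proves every claim except $\omega_Y\le M\omega_Z$.

Under $aa$ or $a'a'$ we have $I_J=I_{J-1}$. For $f\in F_J$, put $g=\kappa_{J-1}f$. Then $\norm g\le M$ and $\mu_{J-1}g=\mu_Jf$. By Jensen's inequality $\nu_{J-1}g^2\le\nu_Jf^2$, and the claim follows.
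\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\mathcal G_j$ be generated by the variables that precede $X_j$, for all subjects. Then $w_j$ and $\hat\mu_j$ are $\mathcal G_j$-measurable. For $f\in F_{j+1}$,
\begin{equation}\label{eq:decomp}
(\hat\mu_{j+1}-\mu_{j+1})f=N_j(w_j,f)+\{S_j(w_j)-\hat\mu_j\}\kappa_jf+(\hat\mu_j-\mu_j)\kappa_jf,
\end{equation}
where $N_j(w,f)=\sum_iw_i\{f(H_{j+1,i})-\kappa_jf(H_{ji})\}$. Put $N_j(w)=\sup_{f\in F_{j+1}}|N_j(w,f)|$ and $e_j=\norm{\hat\mu_j-\mu_j}_*$. Then $e_0=0$, and by \eqref{eq:model},
\begin{equation}\label{eq:rec}
e_{j+1}\le N_j(w_j)+Mb_j+Me_j .
\end{equation}
Let $w\in\mathcal W_j$ be $\mathcal G_j$-measurable. By \eqref{eq:key}, the terms of $N_j(w,f)$ are independent and centered given $\mathcal G_j$. Symmetrization and \eqref{eq:type2} give
\begin{equation}\label{eq:noise}
\E\{N_j(w)^2\mid\mathcal G_j\}\le4\tau^2|w|^2 .
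\end{equation}

\emph{Coverage.} Changing $X_{ji}$ changes $N_j(w_j)$ by at most $2|w_{ji}|$. By the bounded differences inequality and \eqref{eq:noise}, the event $N_j(w_j)>(2\tau+z)|w_j|$ has conditional probability at most $e^{-z^2/2}=\alpha/(J+1)$. A union bound and iteration of \eqref{eq:rec} prove (i).

For (iii), apply \eqref{eq:decomp} to $Q_{j+1}$ and sum over $j$:
\[
\hat\Psi-\Psi=\sum_{j=0}^J\big[N_j(w_j,Q_{j+1})+\{S_j(w_j)-\hat\mu_j\}Q_j\big].
\]
Here $\norm{Q_j}\le M^{J+1-j}$ and $\sup|Q_j|\le1$. Hoeffding's inequality, applied to each $N_j(w_j,Q_{j+1})$ given $\mathcal G_j$, yields the stated coverage.

\emph{Width.} Write $\norm\cdot_2$ for the $L^2$ norm of a random variable, and define
\[
\rho_j(\xi)=\min_{w\in\mathcal W_j}\big(\lambda^2|w|^2+\norm{S_j(w)-\xi}_*^2\big)^{1/2}.
\]
We first bound $\rho_j$ at the true measure $\mu_j$. Let $\gamma$ attain the minimum in Lemma~\ref{lem:dual} for $\xi=\mu_j$, $\nu=\nu_j$ and $\eta=n^{-1/2}$. Put $w_i^\circ=I_{ji}\gamma(H_{ji})/n$. Then $\E|w^\circ|^2=\nu_j\gamma^2/n$, and $S_j(w^\circ)$ is a sum of independent terms with total mean $\gamma\nu_j$. Symmetrization and \eqref{eq:type2} give $\E\norm{S_j(w^\circ)-\gamma\nu_j}_*^2\le4\tau^2\nu_j\gamma^2/n$. Therefore
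\begin{equation}\label{eq:oracle}
\norm{\rho_j(\mu_j)}_2\le(\lambda+2\tau)n^{-1/2}\norm\gamma_{L^2(\nu_j)}+\norm{\mu_j-\gamma\nu_j}_*\le(\lambda+2\tau)\omega_j .
\end{equation}
The triangle inequality shows that $\rho_j$ is $1$-Lipschitz for $\norm\cdot_*$, for every realization of the data. So $U_j=(\lambda^2|w_j|^2+b_j^2)^{1/2}=\rho_j(\hat\mu_j)$ satisfies
\begin{equation}\label{eq:U}
\norm{U_j}_2\le(\lambda+2\tau)\omega_j+\norm{e_j}_2 .
\end{equation}
Combining \eqref{eq:rec}, \eqref{eq:noise} and \eqref{eq:U},
\[
\norm{e_{j+1}}_2\le(2\tau/\lambda+M)\norm{U_j}_2+M\norm{e_j}_2\le G\{(\lambda+2\tau)\omega_j+\norm{e_j}_2\}.
\]
Iteration gives the first inequality in (ii). By Lemma~\ref{lem:comp}, all $\norm{e_j}_2$ and $\norm{U_j}_2$ are at most $C\,\Omega$. The radii in (i) and (iii) are at most $C\sum_jU_j$, which completes the proof.
\end{proof}

\section{Lower Bounds}\label{app:lower}

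We use the two-point method, as in \citet{low1997} and \citet{mou2023}, and tilt one kernel at a time.

\begin{lemma}[Tilting]\label{lem:tilt}
Let $\theta\in\Theta(M_0)$ with $M_0<M$. Let $f\in F_j$ and $u\in B_{j+1}$ satisfy
\[
\norm u\le C_1,\qquad\kappa_ju=0,\qquad\nu_j(f^2\kappa_ju^2)\le C_1^2/n .
\]
Obtain $\theta'$ from $\theta$ by replacing $\kappa_j$ with $(1+\epsilon fu)\kappa_j$, under the regime assigned to $X_j$ only. For all $\epsilon>0$ below a threshold depending on $(M_0,M,C_0,C_1,\alpha)$, we have $\theta'\in\Theta(M)$. Moreover, a confidence set for any parameter $T$ with coverage $1-\alpha$ at $\theta$ and $\theta'$ contains both $T(\theta)$ and $T(\theta')$ with $P_\theta$-probability at least $(1-2\alpha)/2$.
\end{lemma}

\begin{proof}
If $\epsilon C_1\le1$, the new kernel is a Markov kernel. Its operator norm is at most $M_0(1+\epsilon C_0^2C_1)$, which is at most $M$ for small $\epsilon$. The likelihood ratio is $1+\epsilon I_jf(H_j)u(H_{j+1})$, so $\chi^2(P_{\theta'},P_\theta)\le\epsilon^2C_1^2/n$. The total variation distance between the laws of the samples is then at most $\frac12(e^{\epsilon^2C_1^2}-1)^{1/2}$. For small $\epsilon$ this is at most $(1-2\alpha)/2$. The probability of covering both values is at least $1-2\alpha$ minus this distance.
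\end{proof}

Thus $\cL_n(T,\theta)\ge c|T(\theta')-T(\theta)|$. The tilt does not change the treatment mechanism. For every intervention $q$ that uses the tilted kernel,
\begin{equation}\label{eq:shift}
\Psi^q(\theta')-\Psi^q(\theta)=\epsilon\,\mu_j^q\{f\,\kappa_j(uQ^q_{j+1})\},
\end{equation}
and the other counterfactual means do not change.

Suppose that $\norm\varphi\le M$ and $v=\kappa_j\varphi^2-(\kappa_j\varphi)^2\ge\sigma^2$. The \emph{tilt along $\varphi$} uses
\[
u=(\varphi-\kappa_j\varphi)/v .
\]
By \eqref{eq:model}, \ref{A2} and \ref{A3}, we have $\norm u\le C$. Also $\kappa_ju=0$ and $\kappa_j(u\varphi)=1$. Lemma~\ref{lem:tilt} then applies, with one value of $\epsilon$, to every $f$ that is feasible in \eqref{eq:modulus}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(i) Tilt node $J$ along $\psi$, or node $J-1$ along $Q_J$. By \eqref{eq:shift}, $\Psi$ changes by $\epsilon\mu_jf$. Take the supremum over $f$. The remaining claims follow from Theorem~\ref{thm:upper} and Lemma~\ref{lem:comp}.

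(iii) Tilt node $j$ along $\varphi_j$. Then $\mu\varphi_j$ changes by $\epsilon\mu_jf$, and $\varphi_j\in F_{J+1}$. So $\mu$ moves by at least $\epsilon|\mu_jf|$ in $\norm\cdot_*$, and Lemma~\ref{lem:tilt} applies with $T=\mu$.

(ii) Since $\bar a\ne\bar a'$, the kernels of the last visit under the two regimes can be tilted separately. The measure $\nu_j$ depends only on the regime assigned to node $j$. So the feasible set in \eqref{eq:modulus} is the same for any two interventions that use the tilted kernel. For TE, tilt node $J$ along $\psi$ under each regime and apply Lemma~\ref{lem:comp}.

For NDE, the same two tilts give $\cL_n\ge c\,\omega_Y^{aa'}$ and $\cL_n\ge c\,\omega_Y^{a'a'}$. Next, tilt node $J-1$ under $\bar a'$ along $Q_J^{aa'}$. Then $\Psi^{aa'}$ changes by $\epsilon\mu^{aa'}_{J-1}f$. Also $\Psi^{a'a'}$ changes by $\epsilon\mu^{a'a'}_{J-1}(fg)$, where $g=\kappa_{J-1}(uQ_J^{a'a'})$ has norm at most $C$. A constant multiple of $fg$ is feasible in \eqref{eq:modulus}, so the second change is at most $C\epsilon\,\omega_Z^{a'a'}\le C\epsilon\,\omega_Y^{a'a'}$ in absolute value. Hence $\cL_n\ge c(\omega_Z^{aa'}-C\omega_Y^{a'a'})$. The three bounds and Lemma~\ref{lem:comp} give $\cL_n\ge c(\Omega^{aa'}+\Omega^{a'a'})$.

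For NIE, note that $Q_J^{aa}=Q_J^{aa'}$. Tilting node $J-1$ along this function under $\bar a'$ changes only $\Psi^{aa'}$, and doing so under $\bar a$ changes only $\Psi^{aa}$. Hence $\cL_n\ge c\,\omega_Z^{aa'}$ and $\cL_n\ge c\,\omega_Z^{aa}\ge c\,\omega_Y^{aa}/M$. Tilting node $J$ along $\psi$ under $\bar a$ changes NIE by $\epsilon(\mu_J^{aa}-\mu_J^{aa'})f$. Hence $\cL_n\ge c(\omega_Y^{aa'}-\omega_Y^{aa})$. Together these give $\cL_n\ge c(\Omega^{aa}+\Omega^{aa'})$. The upper bounds follow from Theorem~\ref{thm:upper}.
\end{proof}

\section{Asymptotic Efficiency}\label{app:eff}

\begin{proof}[Proof of Theorem~\ref{thm:eff}]
Write $P=P_\theta$.

\emph{Step 1: the dichotomy.} If $\mu_j=\gamma_j\nu_j$ with $\gamma_j\in L^2(\nu_j)$, then $\omega_j\le n^{-1/2}\norm{\gamma_j}_{L^2(\nu_j)}$. Conversely, suppose that $\sqrt n\,\omega_j\le A$ along a subsequence, and let $f\in B_j$. If $\nu_jf^2>0$, then $f/(n\nu_jf^2)^{1/2}$ is feasible in \eqref{eq:modulus} for large $n$. So $|\mu_jf|\le A(\nu_jf^2)^{1/2}$. If $\nu_jf^2=0$, then $|\mu_jf|\le\norm f\omega_j\to0$. By the Riesz theorem, there is $\gamma_j\in L^2(\nu_j)$ with $\mu_jf=\nu_j(\gamma_jf)$ on $B_j$. The density in \ref{A1} gives $\mu_j=\gamma_j\nu_j$. With Lemma~\ref{lem:comp}, this proves the dichotomy and the existence of all $\gamma_j$ under \ref{B3}, which we now assume.

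\emph{Step 2: equicontinuity.} For $f\in F_j$, let $f_l=\kappa_l\cdots\kappa_{j-1}f$ and $f_j=f$. Define
\[
D_{j,f}=\sum_{l<j}I_l\gamma_l(H_l)\{f_{l+1}(H_{l+1})-f_l(H_l)\}.
\]
Multiplying some $F_k$ by a fixed square integrable function preserves the finite uniform entropy integral, relative to the new envelope. Finite sums of Donsker classes are Donsker. So $\{D_{j,f}\}$ and $\{I_j\gamma_jf\}$ are Donsker \citep[Theorem 2.5.2 and Example 2.10.7]{vw1996}.

The terms of $D_{j,f}$ are martingale differences. The function $g_l=\kappa_l\cdots\kappa_{j-1}(f^2)$ lies in $[0,1]$, dominates $\kappa_lf_{l+1}^2$, and satisfies $\mu_lg_l=\mu_jf^2$. Thus, for every $A>0$,
\[
PD_{j,f}^2\le\sum_{l<j}\mu_l(\gamma_lg_l)\le\sum_{l<j}\big[A\,\mu_jf^2+\nu_l(\gamma_l^2\ind\{\gamma_l>A\})\big].
\]
For $j\le J$, we also have $\mu_jf^2\le\norm{\gamma_j}_{L^2(\nu_j)}(\nu_jf^2)^{1/2}$. Hence $PD_{j,f}^2\to0$ uniformly on $F_j$ as $\nu_jf^2\to0$. Truncating $\gamma_j$ gives the same conclusion for $P(I_j\gamma_jf)^2$.

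\emph{Step 3: the weights.} We prove by induction on $j$ that
\begin{equation}\label{eq:ind}
\sup_{f\in F_j}|(\hat\mu_j-\mu_j)f-P_nD_{j,f}|=o_P(n^{-1/2}).
\end{equation}
This is trivial for $j=0$. Assume it for some $j\le J$. Put $w_i^\circ=I_{ji}\gamma_j(H_{ji})/n$ and $\xi_n=\hat\mu_j-S_j(w^\circ)$. Uniformly on $F_j$,
\[
\xi_nf=(P_n-P)(D_{j,f}-I_j\gamma_jf)+o_P(n^{-1/2}),
\]
so $\norm{\xi_n}_*=O_P(n^{-1/2})$. Let $E_n=\{f\in F_j:\sum_iI_{ji}f(H_{ji})^2\le1\}$. The class $\{I_jf^2:f\in F_j\}$ is Glivenko--Cantelli, so $\sup_{f\in E_n}\nu_jf^2=o_P(1)$. Step 2 and asymptotic equicontinuity give $\sup_{f\in E_n}|\xi_nf|=o_P(n^{-1/2})$.

Apply Lemma~\ref{lem:dual} with $\xi=\xi_n$, $\nu=\sum_iI_{ji}\delta_{H_{ji}}$ and $\eta=1$. It yields $v\in\mathcal W_j$ with $|v|+\norm{S_j(v)-\xi_n}_*=o_P(n^{-1/2})$. Since $|w^\circ|=O_P(n^{-1/2})$, comparing $w_j$ with $w^\circ+v$ gives
\begin{equation}\label{eq:opt}
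\lambda^2|w_j|^2+b_j^2\le\lambda^2|w^\circ|^2+o_P(1/n).
\end{equation}
In particular, $|w_j-w^\circ|$ and $\norm{S_j(w_j-w^\circ)}_*\le b_j+\norm{\xi_n}_*$ are $O_P(n^{-1/2})$. For any $g\in B_j$,
\[
n|\langle w_j-w^\circ,w^\circ\rangle|\le\norm g\,\norm{S_j(w_j-w^\circ)}_*+\sqrt n\,|w_j-w^\circ|\,\{P_nI_j(\gamma_j-g)^2\}^{1/2}.
\]
The first term tends to zero in probability. The second is $O_P(1)\{\norm{\gamma_j-g}_{L^2(\nu_j)}+o_P(1)\}$, where the $O_P(1)$ factor does not involve $g$. As $B_j$ is dense in $L^2(\nu_j)$, the left side is $o_P(1)$. Expanding the square in \eqref{eq:opt} now gives
\[
\lambda^2|w_j-w^\circ|^2+b_j^2=o_P(1/n).
\]

\emph{Step 4: the expansion.} The vector $w_j-w^\circ$ is $\mathcal G_j$-measurable, so \eqref{eq:noise} gives $N_j(w_j-w^\circ)=o_P(n^{-1/2})$. In \eqref{eq:decomp} we may therefore replace $w_j$ by $w^\circ$ in the first term. The second term is at most $Mb_j=o_P(n^{-1/2})$. Applying \eqref{eq:ind} to $\kappa_jf/M$ in the third term proves \eqref{eq:ind} for $j+1$. Finally, $D_{J+1,\psi}=D_\psi$.

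\emph{Step 5: efficiency.} Let $\theta\in\Theta(M_0)$, and take $u_j\in B_{j+1}$ with $\kappa_ju_j=0$. For small $|\epsilon|$, the kernels $(1+\epsilon u_j)\kappa_j$ define a submodel of $\Theta(M)$ with score $\dot\ell=\sum_jI_ju_j$. The derivative of $\Psi$ along it is $\sum_j\mu_j\kappa_j(u_jQ_{j+1})=P(D_\psi\dot\ell)$. Centering by $\kappa_j$ is an $L^2$ contraction, so \ref{A1} shows that $D_\psi$ lies in the closure of these scores. It is also orthogonal to the scores of the treatment mechanism. Hence it is the canonical gradient. By Le Cam's third lemma, $\hat\Psi$ is regular along these submodels. By the convolution theorem \citep[Theorem 25.20]{vdv1998}, no estimator regular along them has a smaller limiting variance.
\end{proof}

\section{Rates in the Examples}\label{app:rates}

\begin{proof}[Proof of Proposition~\ref{prop:rates}]
(i) The measures $\mu_J$ and $\mu_{J-1}$ have densities of order $1$. Those of $\nu_J$ and $\nu_{J-1}$ are of order $v^\beta$ and $v^{\beta'}$. It suffices to treat $\omega_Y$. If $\beta<1$, use Cauchy--Schwarz for the upper bound and $f=n^{-1/2}$ for the lower bound.

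Let $\beta\ge1$ and $\Lambda(r)=\int_0^1(v+r)^{-\beta}dv$. For large $n$, choose $r\le1/2$ with $nr^{2s+2\beta}\Lambda(r)=1$. A small constant multiple of $r^{s+\beta}(v+r)^{-\beta}$ is feasible in \eqref{eq:modulus}. Hence $\omega_Y\gtrsim r^{s+\beta}\Lambda(r)=\{\Lambda(r)/n\}^{1/2}$.

Conversely, take a feasible $f$ and fix all coordinates other than $v$. Then
\[
\int_0^r|f|\,dv\lesssim r^{s+1}+\int_r^{2r}|f|\,dv .
\]
For $s=0$ this holds because $|f|\le1$. For $s>0$, the function $f$ is within $O(r^s)$ of a polynomial of degree below $s$ on $[0,2r]$, and the $L^1$ norms of such polynomials on $[0,r]$ and $[r,2r]$ are equivalent. Integrate over the other coordinates and apply Cauchy--Schwarz on $\{v\ge r\}$. This gives $|\mu_Jf|\lesssim r^{s+1}+\{\Lambda(r)/n\}^{1/2}$. Since $\Lambda(r)\gtrsim r^{1-\beta}$, the second term dominates. Finally, $\Lambda(r)\asymp\log n$ if $\beta=1$, and $\Lambda(r)\asymp r^{1-\beta}$ if $\beta>1$.

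(ii) Here $d\mu_{J-1}/d\nu_{J-1}$ is bounded, so $\omega_Z\lesssim n^{-1/2}$. Write $H_J=(y,z)$, where $z\in[0,1]^K$ collects the mediators. The measure $\nu_J$ has density of order $1$. The measure $\mu_J$ is carried by $\{z=0\}$ and has density of order $1$ in $y$. Let $r=n^{-1/(2s+K)}$, and let $\phi$ be smooth, supported in $[-1,1]^K$, with $\phi(0)=1$. A small multiple of $r^s\phi(z/r)$ is feasible, so $\omega_Y\gtrsim r^s$. Polynomial approximation as in (i) gives
\[
|f(y,0)|\lesssim r^s+r^{-K}\int_{[0,r]^K}|f(y,z)|\,dz .
\]
Integrating over $y$ and applying Cauchy--Schwarz gives $\omega_Y\lesssim r^s+(nr^K)^{-1/2}\asymp r^s$.
\end{proof}

\section{Weak Mediators and Rare Outcomes}\label{app:ext}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Let $\mu^\circ$ be the counterfactual law in which the mediators are fair coin tosses and the other nodes follow $\bar a$. Let $\Pi$ be the set of sequences $\pi=(\pi_1,\dots,\pi_K)$ of mediator probabilities with $0\le\pi_t\le1$ and $\norm{\pi_t}\le M$. It contains the true sequence $\pi^0$ under $\bar a'$. Put
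\[
W_\pi=\prod_{t=1}^K2\{Z_t\pi_t+(1-Z_t)(1-\pi_t)\}.
\]
Then $W_\pi\mu^\circ$ is the counterfactual law with mediator probabilities $\pi$, and $\mu=W_{\pi^0}\mu^\circ$. By \ref{A2} and \ref{A3}, there is a known $C_1$ with $\norm{W_\pi\xi}_*\le C_1\norm\xi_*$ for all $\pi\in\Pi$ and all $\xi$.

Estimate $\mu^\circ$ by Algorithm~\ref{alg}, but apply the known kernel exactly at each mediator node. That kernel has operator norm at most $1$ by \ref{A2}. The proof of Theorem~\ref{thm:upper} applies with $w_j=0$ and $b_j=0$ at these nodes. It gives an estimate $\hat\mu^\circ$, with error $e^\circ=\norm{\hat\mu^\circ-\mu^\circ}_*$, and a radius $\hat r^\circ$ of level $1-\alpha/2$. By the argument of Lemma~\ref{lem:comp}, $\E e^\circ$ and $\E\hat r^\circ$ are at most $C$ times the modulus of $\mu_J^\circ$ relative to $\nu_J$. If $\sigma\le\pi^0_t\le1-\sigma$, then $\mu_J^\circ f=\mu_J(f/W_{\pi^0})$ and $\norm{1/W_{\pi^0}}\le C$. That modulus is then at most $C\omega_Y$.

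Let $\hat r$ also have level $1-\alpha/2$, and define
\[
\hat\Pi=\{\pi\in\Pi:\norm{W_\pi\hat\mu^\circ-\hat\mu}_*\le\hat r+C_1\hat r^\circ\}.
\]
Our interval is the smallest one containing $\hat\mu^\circ(W_\pi\psi)\pm C_1\hat r^\circ$ for all $\pi\in\hat\Pi$, or $\{0\}$ if $\hat\Pi$ is empty. If both bands cover, then $\pi^0\in\hat\Pi$ and the interval contains $\Psi$.

To bound its length, write $\psi=\Psi+\sum_j(Q_{j+1}-Q_j)$. Under $W_\pi\mu^\circ$, the increments at non-mediator nodes have mean zero. Under $\mu$, all increments have mean zero. Hence
\[
|\mu^\circ(W_\pi\psi)-\Psi|\le\Delta\,\norm{W_\pi\mu^\circ-\mu}_* .
\]
For every $\pi\in\hat\Pi$, the last norm is at most $C_1(e^\circ+\hat r^\circ)+\hat r+\norm{\hat\mu-\mu}_*$. So the length is at most
\[
2C_1(1+\Delta)(e^\circ+\hat r^\circ)+2\Delta(\hat r+\norm{\hat\mu-\mu}_*).
\]
This bound is measurable, and the length may be read in outer expectation. Since $\Delta\le C$, its expectation is at most $C(\omega_Y+\Delta\,\omega_Z)$.

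The lower bound $c\,\omega_Y$ is Theorem~\ref{thm:lower}(i). If $\Delta>0$, tilt node $J-1$ along $(Q_J-Q_{J-1})/\Delta\in F_J$. Then $\kappa_{J-1}(uQ_J)=\Delta$, and \eqref{eq:shift} gives $\cL_n\ge c\,\Delta\,\omega_Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rare}]
Run Algorithm~\ref{alg}, but use $\lambda^2=1/p$ at node $J$. Let $\hat r_J$ be the radius of level $1-\alpha/2$ for $\hat\mu_J$, obtained by stopping the proof of Theorem~\ref{thm:upper} at node $J-1$. In \eqref{eq:decomp} with $j=J$ and $f=\psi$, the first term has conditional variance at most $Mp|w_J|^2$. The other two terms sum to at most $Mp(b_J+e_J)$ in absolute value. By Chebyshev's inequality,
\[
\hat\Psi\pm\big\{Mp(b_J+\hat r_J)+(2Mp/\alpha)^{1/2}|w_J|\big\}
\]
has coverage at least $1-\alpha$. Its length is at most $Cp(U_J+\hat r_J)$, where $U_J^2=|w_J|^2/p+b_J^2$. Choosing $\eta=(np)^{-1/2}$ in the derivation of \eqref{eq:oracle} gives $\norm{U_J}_2\le(1+2\tau)\omega_Y(np)+\norm{e_J}_2$. Also $\norm{e_J}_2+\E\hat r_J\le C\,\Omega$ and $\omega_Y(n)\le\omega_Y(np)$. This proves the upper bound.

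For the lower bound, apply Lemma~\ref{lem:tilt} at node $J$ with
\[
u=\frac{\psi-m}{(m/p)(1-m)},\qquad f\in F_J,\qquad\nu_Jf^2\le\frac1{np}.
\]
By \ref{A3}, $\norm u\le C$. Moreover $\kappa_Ju=0$, $\kappa_Ju^2\le2p/\sigma$ and $\kappa_J(u\psi)=p$. The new regression is $m+\epsilon pf$, so $\theta'\in\Theta_p(M)$ for small $\epsilon$. The target changes by $\epsilon p\,\mu_Jf$, which gives the term $cp\,\omega_Y(np)$. Tilting node $J-1$ along $m/p$ leaves $m$ unchanged and changes the target by $\epsilon p\,\mu_{J-1}f$. This gives the term $cp\,\omega_Z(n)$.
\end{proof}

\end{document}
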